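\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Periodic continued fractions and Ljunggren's equation]
{Periodic Continued Fractions over $\Z[\sqrt2]$ and
Ljunggren's Equation by a Doubling Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brock, Elkies, and Jordan classified the periodic continued fractions of
type $(1,2)$ for $\sqrt{2+\sqrt2}$ over $\Z[\sqrt2]$ by showing that the
curve $(a^2b+1)b=2+\sqrt2$ has exactly twenty-one $\Z[\sqrt2]$-points.
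Their proof has two hard cases. One is a computer-assisted application of
Skolem's method, and the other is Ljunggren's theorem on $x^2+1=2y^4$,
which they quote. We settle both with one short lemma on sequences of odd
integers. The resulting proof includes a proof of Ljunggren's theorem,
relies only on textbook results, and can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

A periodic continued fraction (PCF) of \emph{type} $(N,k)$ over a ring $\OO$
is an expression $[y_1,\dots,y_N,\overline{x_1,\dots,x_k}]$ with entries
in~$\OO$. Brock, Elkies, and Jordan \cite{BEJ} showed that the PCFs with a
prescribed quadratic value give integral points on an affine variety, which
is generically a curve when $N+k=3$. Their principal example is the value
$\sqrt{2+\sqrt2}$ over $\Z[\sqrt2]$. Its PCFs of type $(1,2)$ have the form
$[ab,\overline{2a,2ab}]$, where $(a,b)$ lies on the curve
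\begin{equation}\label{curve}
E(2+\sqrt2)\colon\quad (a^2b+1)b=2+\sqrt2 .
\end{equation}
The main diophantine theorem of their paper \cite[Theorem 8.11]{BEJ} lists the
twenty-one $\Z[\sqrt2]$-points on this curve. We give a simpler proof of it
here; the statement is Theorem~\ref{main}.

Since $b$ divides $2+\sqrt2$, its norm is $\pm1$ or $\pm2$. The norms $1$ and
$-2$ are easy. For norm $-1$, the proof in \cite{BEJ} computes the unit group
of a quartic field by machine, expands a norm as a $2$-adic double series,
bounds the tail, and tabulates the remaining terms. For norm $2$ it quotes
Ljunggren's solution \cite{Lj} of
\begin{equation}\label{ljunggren}
x^2+1=2y^4 .
\end{equation}
This equation cannot be avoided, since each of its solutions gives a point on
\eqref{curve}.

Ljunggren's proof is intricate, and Mordell asked for a simple one (see
\cite[D6]{Guy}). Steiner and Tzanakis \cite{StTz} gave a proof by linear forms
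in logarithms, and Chen \cite{Chen} and Bennett \cite{Ben} gave proofs by the
hypergeometric method. Recently Lin and Luo found an elementary proof, which
we know through the account of Walsh \cite{Walsh}. It sieves out residue
classes with a factor base of auxiliary primes and removes what remains by a
long Jacobi symbol calculation.\footnote{The note \cite{CL} also announces an
elementary proof. Its Lemma 2 assumes that a Pythagorean triangle whose
hypotenuse, but neither leg, is divisible by $13$ is similar to $(5,12,13)$.
This fails for $(33,56,65)$.}

We show that the two hard cases are instances of one problem. Each asks for
the terms equal to $\pm1$ in a sequence $f_0,f_1,f_2,\dots$ of odd integers,
namely
\[
1,\ 1,\ -31,\ 97,\ \dots\qquad\text{and}\qquad
1,\ 1,\ -1343,\ -2372159,\ \dots .
\]
The first consists of norms arising from a Pell equation, and the second of
denominators of points on $Y^2=X^3-2X$. In both, an addition formula shows
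that $f_{k+h}f_{k-h}$ is congruent to $f_k^2$ modulo a fixed multiple of $h^2$
whenever $h$ is a power of~$2$. In Section~\ref{sec:lemma} we prove that such a
congruence, together with the four terms displayed, excludes any later term
$\pm1$. Sections \ref{sec:pell} and~\ref{sec:lj} establish the two congruences,
and Section~\ref{sec:main} deduces the theorem. Section~\ref{sec:pcf} recovers
the integral points on all three PCF curves for $\sqrt{2+\sqrt2}$.

Beyond the arithmetic of $\Z[\sqrt2]$, we quote only Fermat's theorem on
$X^4-Y^4=Z^2$ and the general facts about elliptic curves stated at the start
of Section~\ref{sec:lj}. No $p$-adic series, sieve, diophantine approximation,
or machine computation is needed.

Several ingredients have earlier sources. The division into four cases, the
reductions to a Pell equation and to \eqref{ljunggren}, and the first sequence
come from \cite{BEJ}. Our lemma is an elementary substitute for Skolem's
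method, and the valuation formula in its proof is modeled on
\cite[Proposition 8.17]{BEJ}. The second sequence goes back to Lagrange's
solution of $2y^4-d^4=x^2$ \cite{Lag}. Its recurrence is of the kind studied by
Ward \cite{Ward}, and the $p$-adic behavior of such sequences was examined by
Silverman \cite{Sil}. Finding the integral points on a curve of rank one
$p$-adically is also the idea of quadratic Chabauty \cite{Kim,BBM}, although we
use none of that theory. Our contribution is the reduction of both cases to
Lemma~\ref{doubling}.

Throughout we put
\[
w=\sqrt2,\qquad u=1+w,\qquad \pi=wu=2+w,\qquad \OO=\Z[w].
\]
The conjugate of $\xi\in\Q(w)$ is $\bar\xi$, and its norm is
$\|\xi\|=\xi\bar\xi$. The ring $\OO$ has unique factorization, $w$ is prime, and
the units are $\pm u^j$, with $\bar u=-1/u$. We write $\val_2$ for the $2$-adic
valuation on~$\Z$.

\section{A Doubling Lemma}\label{sec:lemma}

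Recall that if $g\equiv1\pmod4$, then
\begin{equation}\label{lte}
\val_2(g^2-1)=\val_2(g-1)+1,\qquad
\val_2(g^m-1)=\val_2(g-1)\quad\text{for odd }m.
\end{equation}
Here $m$ may be negative, since $g^{-m}-1=-g^{-m}(g^m-1)$.

\begin{lemma}\label{doubling}
Let $c\ge0$ be an integer, and let $(f_k)_{k\in\Z}$ be odd integers such that
\begin{enumerate}
\item[(a)] $f_0=f_1=1$, and $f_{-1-k}=f_k$ for all $k$;
\item[(b)] $\val_2(f_2-1)=\val_2(f_3-1)=c+2$;
\item[(c)] $f_{k+h}f_{k-h}\equiv f_k^2\pmod{2^ch^2}$ for all $k$ and all
$h=4,8,16,\dots$.
\end{enumerate}
Then $f_k=\pm1$ only for $-2\le k\le1$.
\end{lemma}

\begin{proof}
By the symmetry in (a), it suffices to treat $k\equiv j\pmod4$ with $j=-2$ or
$j=-1$. Put $g_n=f_{j+n}$, so that $g_0=1$. Let $h=2^e$ with $e\ge2$. By (c),
the ratio $g_{(m+1)h}/g_{mh}$ modulo $2^{c+2e}$ is independent of $m$. Hence
\begin{equation}\label{geometric}
g_{mh}\equiv g_h^{\,m}\pmod{2^{c+2e}}\qquad\text{for all }m\in\Z .
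\end{equation}
We claim that $\val_2(g_h-1)=c+e$. For $e=2$ this is (b). If it holds for $e$,
then $\val_2(g_h^2-1)=c+e+1<c+2e$, so \eqref{geometric} with $m=2$ gives it for
$e+1$. Now take $m$ odd in \eqref{lte} and \eqref{geometric}. We obtain
\[
\val_2(g_n-1)=c+\val_2(n)\qquad\text{for every nonzero multiple $n$ of $4$.}
\]
The right side is finite and at least $2$, so $g_n\ne\pm1$.
\end{proof}

\section{A Pell Equation over $\Z[\sqrt2]$}\label{sec:pell}

The case $\|b\|=-1$ will lead to the equation
\begin{equation}\label{pell}
t^2-uz^2=\pi,\qquad t,z\in\OO .
\end{equation}
Let $v=\sqrt u>0$, which is not in $\Q(w)$ because $\bar u<0$, and let
$\eta=u+wv$. Direct multiplication gives
\begin{equation}\label{eta}
\eta^{-1}=u-wv,\qquad (u+v)(u-v)=\pi,\qquad \eta(u-v)=u+v .
\end{equation}
So we obtain solutions $(t_k,z_k)$ of \eqref{pell} by setting
\[
t_k+z_kv=(u+v)\eta^k,\qquad k\in\Z .
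\]

\begin{lemma}\label{allpell}
Every solution of \eqref{pell} is $\pm(t_k,z_k)$ for some $k$.
\end{lemma}

\begin{proof}
After multiplying $t+zv$ by a suitable $\pm\eta^n$, we may assume that
$u-v<t+zv\le u+v$. Then $t-zv=\pi/(t+zv)$ also lies between $u-v$ and $u+v$,
so $t>0$ and $|z|\le1$. The conjugate of \eqref{pell} is
$\bar t^{\,2}+\bar z^2/u=w/u$, so $|\bar z|\le2^{1/4}$. Thus $|z-\bar z|<2w$,
which forces $z\in\Z$. As $\pi$ is not a square, $z=\pm1$ and $t=u$. Our
normalization leaves only $t+zv=u+v$.
\end{proof}

\begin{proposition}\label{unitpell}
If $(t,z)$ solves \eqref{pell} and $z$ is a unit, then $z=\pm1$ or $\pm u^2$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{doubling} to $f_k=\|z_k\|$ with $c=3$. By \eqref{eta},
\[
t_k-z_kv=(u-v)\eta^{-k}=(u+v)\eta^{-1-k},
\]
so $z_{-1-k}=-z_k$. Since $\eta+\eta^{-1}=2u$, we also have
$z_{k+1}=2uz_k-z_{k-1}$. Hence every $z_k$ is congruent to $1$ modulo $2$, and
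\[
z_0=1,\qquad z_1=3+2w=u^2,\qquad z_2=13+10w,\qquad z_3=63+44w .
\]
The norms are $1$, $1$, $1-2^5$, and $1+3\cdot2^5$. This proves (a) and (b).

Let $h$ be a power of $2$, and write $\eta^h=A+Bv$ with $A,B\in\OO$. Then
$wh\mid B$, because $B=w$ when $h=1$ and squaring replaces $B$ by $2AB$. From
$z_{k\pm h}=Az_k\pm Bt_k$ and $A^2-uB^2=1$ we get
\[
z_{k+h}z_{k-h}=z_k^2-\pi B^2=z_k^2+2h^2w\lambda
\qquad\text{for some }\lambda\in\OO .
\]
Take norms and use $\Tr(w\OO)=4\Z$:
\[
f_{k+h}f_{k-h}=f_k^2+2h^2\Tr(w\lambda\bar z_k^2)-8h^4\|\lambda\|
\equiv f_k^2\pmod{8h^2}.
\]
This is (c). So $z_k$ is a unit only for $-2\le k\le1$, and
Lemma~\ref{allpell} finishes the proof.
\end{proof}

\section{Ljunggren's Equation}\label{sec:lj}

\begin{theorem}[Ljunggren]\label{lj}
The solutions of $x^2+1=2y^4$ in positive integers are $(1,1)$ and $(239,13)$.
\end{theorem}

We use the following standard facts about the elliptic curve
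$C_\kappa\colon Y^2=X^3+\kappa X$, where $\kappa$ is a nonzero integer
\cite[Chapters III--IV and Appendix A]{ST}. The group $C_\kappa(\Q)$ is finitely
generated. There is a homomorphism
$\delta_\kappa\colon C_\kappa(\Q)\to\Q^\times/\Q^{\times2}$ sending $(0,0)$ to
$\kappa$ and every other affine point to its $X$-coordinate. Its values are
represented by divisors of $\kappa$, and the rank $\rho$ of $C_\kappa(\Q)$
satisfies
\begin{equation}\label{rank}
2^{\rho+2}=|\im\delta_\kappa|\cdot|\im\delta_{-4\kappa}| .
\end{equation}
Finally, reduction modulo a prime $p\nmid2\kappa$ is a homomorphism that is
injective on torsion.

Let $C=C_{-2}$ and $\delta=\delta_{-2}$, and consider the points $T=(0,0)$ and
$P=(2,2)$ on~$C$.

\begin{lemma}\label{oddmultiples}
The points $Q\in C(\Q)$ with $\delta(Q)=2$ are the odd multiples of $P$. Each has
$X(Q)=2y^2/d^2$ with $y$ and $d$ odd and coprime.
\end{lemma}

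\begin{proof}
If $\delta(Q)=2$, write $X(Q)=2y^2/d^2$ with $y,d$ coprime. The equation of $C$
shows that $2y^4-d^4$ is a square. Reducing modulo $4$, we see that $y$ and $d$
are odd.

The curve $C$ has $4$ points modulo $3$ and $10$ points modulo $5$, so its
torsion subgroup is $\{O,T\}$. In particular $P$ has infinite order. We have
$\im\delta\subseteq\{\pm1,\pm2\}$, and $\im\delta_8\subseteq\{1,2\}$ because
$X\ge0$ on the real points of $C_8$. So $\rho=1$ by \eqref{rank}, and
$C(\Q)=\Z G\oplus\{O,T\}$ for some $G$.

Since $\delta(P)=2$ and $\delta(T)=-2$, the coefficient $n$ of $G$ in $P$ is odd.
Replacing $G$ by $G+T$ if necessary, we have $P=nG$. Then $\delta(G)=2$, and the
points with $\delta(Q)=2$ are the odd multiples of~$G$. Write $X(G)=2y^2/d^2$ as
above. If a prime $p$ divided $yd$, it would be odd, and $G$ would reduce to $T$
or $O$ modulo~$p$. The same would then hold for $nG=(2,2)$, which is false.
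Hence $X(G)=2$ and $G=\pm P$.
\end{proof}

We can therefore define coprime odd integers $y_k,d_k$ for $k\in\Z$ by
\[
X\bigl((2k+1)P\bigr)=2y_k^2/d_k^2,\qquad y_k>0,\qquad d_k\equiv1\pmod4 .
\]
Note that $y_0=d_0=1$, and that $y_k$ and $d_k$ are unchanged by $k\mapsto-1-k$.

\begin{lemma}\label{addition}
Suppose $X(2hP)=r/s$ in lowest terms, with $r\equiv1\pmod4$ and $s$ even. Then
for all $k$,
\begin{equation}\label{recurrence}
d_{k+h}d_{k-h}=rd_k^2-2sy_k^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $m=2y_k^2$ and $n=d_k^2$. By the addition formula on $C$, the
$X$-coordinates of the two points $(2k+1)P\pm2hP$ are the roots of
\begin{equation}\label{quadratic}
(ms-nr)^2X^2-2(ms+nr)(mr-2ns)X+(mr+2ns)^2 .
\end{equation}
We check that this polynomial is primitive. Its leading coefficient is odd.
Suppose that an odd prime $p$ divides both outer coefficients. Modulo $p$ we then
have $(r,s)\equiv\mu(m,n)$ with $\mu\not\equiv0$, and $m^2\equiv-2n^2$. As $m$ and
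$n$ are coprime, $p\nmid mn$. The middle coefficient is congruent to
$16\mu^2mn^3$, so $p$ does not divide it.

By Gauss's lemma, \eqref{quadratic} is therefore equal to
$(d_{k+h}^2X-2y_{k+h}^2)(d_{k-h}^2X-2y_{k-h}^2)$. Comparing leading coefficients
gives \eqref{recurrence} up to sign, and both sides of \eqref{recurrence} are
$1$ modulo~$4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lj}]
We apply Lemma~\ref{doubling} to $f_k=d_k$ with $c=4$. First we claim that for
$h=2^e$, $e\ge0$, we have $X(2hP)=r/s$ in lowest terms with
\begin{equation}\label{rs}
\val_2(r-1)=\val_2(2s)=2e+3 .
\end{equation}
This holds for $e=0$, since $X(2P)=9/4$. Doubling the point replaces $r,s$ by
\[
r'=(r^2+2s^2)^2,\qquad s'=4rs(r^2-2s^2).
\]
These are coprime, because $r^2+2s^2$ is prime to each of $2$, $r$, $s$, and
$r^2-2s^2$. We have $\val_2(2s')=2e+5$, and the two summands in
$r'-1=(r^4-1)+4s^2(r^2+s^2)$ have valuations $2e+5$ and $4e+6$. So \eqref{rs}
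follows by induction.

Lemma~\ref{addition} now gives
\[
d_{k+h}d_{k-h}-d_k^2=(r-1)d_k^2-2sy_k^2 .
\]
Both terms on the right have valuation exactly $2e+3$, so their difference is
divisible by $2^{2e+4}=16h^2$. This is (c).

For $h=1$ and $h=2$, the recurrence \eqref{recurrence} reads
\[
d_{k+1}d_{k-1}=9d_k^2-8y_k^2,\qquad
d_{k+2}d_{k-2}=12769\,d_k^2-14112\,y_k^2 .
\]
Taking $k=0$ gives $d_1=1$ and $d_2=-1343$. Taking $k=1$ then gives $y_1=13$ and
$d_3=-2372159$. Since
\[
d_2-1=-2^6\cdot21,\qquad d_3-1=-2^6\cdot37065,
\]
conditions (a) and (b) hold too. Thus $d_k=1$ only for $-2\le k\le1$, where $y_k$
is $1$ or $13$.

If $x^2+1=2y^4$ with $x,y>0$, then $(2y^2,2xy)$ lies on $C$. By
Lemma~\ref{oddmultiples} it equals $(2k+1)P$ for some $k$, and then $d_k=1$ and
$y_k=y$. Hence $(x,y)=(1,1)$ or $(239,13)$.
\end{proof}

\section{$\Z[\sqrt2]$-Points on the Curve $E(2+\sqrt2)$}\label{sec:main}

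\begin{theorem}[{\cite[Theorem 8.11]{BEJ}}]\label{main}
The curve \eqref{curve} has exactly twenty-one $\OO$-points: the point $(0,\pi)$
and the points $(\pm a,b)$ in the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
b&a&|ab|\\ \hline
-u&1&u\\
u&u^{-1}&1\\
u^{-3}&(3+w)u^2&2w-1\\
-u^5&(3-w)u^{-3}&5+3w\\
w&1&w
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
b&a&|ab|\\ \hline
-wu^2&u^{-1}&wu\\
-wu^{-1}&wu&2\\
-wu^3&wu^{-2}&2u\\
-wu^{-13}&13wu^{10}&26u^{-3}\\
-wu^{15}&13wu^{-11}&26u^4
\end{array}
\]
\end{theorem}

\begin{proof}
With $t=ab$, the equation is
\begin{equation}\label{tb}
t^2=\pi-b .
\end{equation}
The listed points satisfy it, and $b$ determines $a$ up to sign. So we need only
show that no other $b$ occurs. Since $b\mid\pi$, we have $b=-u\varepsilon$ or
$b=-\pi\varepsilon$ for a unit $\varepsilon=m+nw$. Note that $m$ is odd.

\smallskip
\noindent\underline{Case $\|b\|=1$.} Here $b=-u\varepsilon$ with
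$\|\varepsilon\|=-1$. Taking norms in $t^2=u(w+\varepsilon)$ gives
$\|t\|^2=2(n+1)^2-m^2=4n+3$, which is impossible.

\smallskip
\noindent\underline{Case $\|b\|=-1$.} Here $b=\pm uz^2$ for a unit $z$. If
$b=-uz^2$, then \eqref{tb} is \eqref{pell}, and Proposition~\ref{unitpell} gives
$b=-u$ or $-u^5$. If $b=uz^2$, we conjugate \eqref{tb} and multiply by $u^2$ to get
$(u\bar t\,)^2-u\bar z^2=\pi$. The same proposition gives $b=u$ or $u^{-3}$.

\smallskip
\noindent\underline{Case $\|b\|=-2$.} Here $b=-\pi\varepsilon$ with
$\|\varepsilon\|=-1$. Taking norms in $t^2=\pi(1+\varepsilon)$ gives
$\|t\|^2=4m$. So $m=s^2$ for an odd integer $s$, and $2n^2=s^4+1$. It follows that
\[
n^4-s^4=\left(\frac{s^4-1}2\right)^2 .
\]
By Fermat's theorem, $X^4-Y^4=Z^2$ has no solution in nonzero integers
\cite[Chapter~4]{Mor}. Hence $m=1$ and $n=\pm1$, that is, $b=-wu^2$ or $w$.

\smallskip
\noindent\underline{Case $\|b\|=2$.} Here $b=-\pi\varepsilon$ with
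$\|\varepsilon\|=1$, and taking norms gives $\|t\|^2=4(m+1)$. So $m+1$ is a square.
If $m=-1$, then $\varepsilon=-1$ and $b=\pi$. Otherwise $m>0$, so that
$\varepsilon=z^2$ for some $z=u^j=r+sw$, and $m=r^2+2s^2$. If $j$ were even, then
$m+1=2r^2$ would not be a square. Thus $j$ is odd, $r^2+1=2s^2$, and $s$ is odd.
Using $z\bar z=-1$, we find
\[
t^2=\pi(z^2+1)=\pi z(z-\bar z)=4su^{j+1}.
\]
So the integer $s$ is a square in $\Q(w)$, which makes it a square or twice a
square in $\Z$. Being odd, it is a square $y^2$, and $r^2+1=2y^4$. By
Theorem~\ref{lj}, $z=\pm1+w$ or $\pm239+169w$. Therefore $b=-wu^{2j+1}$ with
$j=\pm1$ or $\pm7$.
\end{proof}

\section{PCF Curves of Types $(1,2)$, $(0,3)$, and $(2,1)$}\label{sec:pcf}

Put $D(x)=\left[\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right]$. To the PCF
$[y_1,\dots,y_N,\overline{x_1,\dots,x_k}]$ attach the matrix
\[
M=L\,D(x_1)\cdots D(x_k)\,L^{-1},\qquad\text{where }L=D(y_1)\cdots D(y_N).
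\]
The PCF variety $V(\pi)_{N,k}$ of \cite{BEJ} is defined by requiring $M$ to have
the shape $\left[\begin{smallmatrix}p&\pi q\\q&p\end{smallmatrix}\right]$. Taking
determinants then gives $p^2-\pi q^2=(-1)^k$. Parts (b) and (c) below are
Theorem~6.7 and Proposition~7.4 of \cite{BEJ}.

\begin{corollary}\label{pcf}
\leavevmode
\begin{enumerate}
\item[(a)] Off the line $x_1=x_2=0$, the curve $V(\pi)_{1,2}$ has twenty
$\OO$-points. They are $(y_1,x_1,x_2)=(ab,2a,2ab)$, where $(a,b)$ is a point of
Theorem~\ref{main} with $a\ne0$.
\item[(b)] The curve $V(\pi)_{0,3}$ has sixteen $\OO$-points. They are
\[
(x_1,x_2,x_3)=\left(\frac{\pi q-1}p,\ p,\ \frac{q-1}p\right),\qquad
p=\pm u^j,\quad q=\pm ywu^{(j-1)/2},
\]
with $(j,y)=(\pm1,1)$ or $(\pm7,13)$ and all signs independent.
\item[(c)] The curve $V(\pi)_{2,1}$ has no $\OO$-points.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Off the line, the equations are $x_2=2y_1$ and $bx_1=2y_1$, where
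$b=\pi-y_1^2$. Hence $b$ divides $2y_1^2+2b=2\pi$. The $w$-coefficient of a square
is even, so $2\nmid b$. Thus either $b$ is a unit, or it is an associate of $w$ and
divides $y_1^2=\pi-b$. In both cases $y_1=ab$ with $a\in\OO$. The equations now say
that $x_1=2a$, that $x_2=2ab$, and that $(a,b)$ lies on \eqref{curve}.

(b) Here $p=x_2$, $q=x_2x_3+1$, and $\pi q=x_1x_2+1$. Reducing $p^2+1=\pi q^2$
modulo $p$ shows that $p$ divides $\pi-1=u$. So $p$ is a unit, and
$(q/p^2,-\pi p^2)$ is an $\OO$-point on \eqref{curve}. Theorem~\ref{main} gives the
stated values of $p$ and $q$. Conversely, for each listed triple three entries of
$M$ are correct by construction, and the determinant forces the fourth.

(c) The matrix $D(y_1)^{-1}MD(y_1)=D(y_2)D(x_1)D(y_2)^{-1}$ has lower left entry
$q(\pi-y_1^2)=1$. So $q$ is a unit, and $\pi=(p/q)^2+(1/q)^2$ is a sum of two
squares in~$\OO$. This is impossible, since the $w$-coefficient of $\pi$ is odd.
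\end{proof}

\begin{remark}
The points in (a) and (b) come in pairs of opposite sign. The classical
convergence test, as applied in \cite[Corollaries 6.8 and 8.19]{BEJ}, shows that
exactly one member of each pair has value $\sqrt{2+\sqrt2}$. This gives ten PCFs
of type $(1,2)$ and eight of type $(0,3)$. We have nothing to add to that step.
\end{remark}

\end{document}
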